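# Mixtures of scalar bosons and multicolor fermions in any dimension: Density plateaus at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the insulating plateaus of the Bose-Fermi-Hubbard model at strong coupling rigorously, in any dimension, for any number of fermionic colors, and with no cutoff on the boson occupation. Hopping is shown to shift every zero-temperature chemical potential by at most a constant times the hopping amplitude $t$. This bound is uniform in the volume and assumes no gap. For two colors it fixes every plateau edge and the spin gap up to $O(t)$. It proves the existence of the insulators $\rho_B\pm\rho_F=n$ and $\rho_B\pm\frac12\rho_F=n$, previously found numerically, and of their spin-selective counterparts. It also shows that this list is incomplete: plateaus $\rho_B+\frac k2\rho_F=n$ occur for every integer $k$, and we give their widths in closed form. With $N$ colors, every rational slope with denominator at most $N$ occurs.

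## I. Introduction

Optical lattices loaded with two atomic species host insulators that neither species forms alone. Ytterbium mixtures, for instance, display a mixed Mott state in which only the total filling is an integer [1]. Such states appear as plateaus of a density as a function of its chemical potential. Theory should say where the plateaus lie and how wide they are.

For a single kind of atom, several answers are proved. The half-filled Hubbard chain is exactly solvable [2], and bosonic Mott lobes are controlled by convergent expansions [3]. Aizenman *et al.* obtained a Mott gap for hard-core bosons in a staggered potential by bounding world lines that wind around imaginary time [4]. With a related argument, Grover recently established the strong-coupling charge gap of the half-filled Hubbard model on any graph, and the spin gap of the attractive model [5].

For bosons mixed with polarized fermions, Lewenstein *et al.* identified composites of one fermion and several bosons or holes [6]. The resulting incompressible phases were studied for heavy fermions [7] and by quantum Monte Carlo [8].

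For two-color fermions, Sengupta *et al.* examined the on-site states and their perturbative corrections [9]. Avella *et al.* applied the density matrix renormalization group (DMRG) to chains with hard-core [10] and soft-core [11] bosons. In the latter case they reported two insulators between consecutive integer boson densities, located at

$$\rho_B\pm\rho_F=n,\qquad \rho_B\pm\tfrac12\rho_F=n, \tag{1}$$

where the sign is that of the boson-fermion coupling. Further DMRG studies found spin-selective insulators [12] and extended the picture to three colors [13] and to neighbor interactions [14]. We know of no proof of the plateaus (1). The difficulty is that the ground state without hopping is macroscopically degenerate, and hopping changes its energy by an extensive amount.

Here we prove that the whole equation of state lies within $O(t)$, in chemical potential, of its atomic limit. This establishes Eq. (1) at strong coupling, produces infinitely many further families, and excludes any other plateau wider than $O(t)$.

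We borrow from Refs. [4,5] the idea of regrouping histories around one charge line. Those works treat unit charges whose lines never branch, with an energy cost for both signs. In the mixture the lines branch and the occupations are unbounded. Our theorem also requires a bound in which one sign of charge costs nothing.

Section II defines the model and states the comparison theorems. Sections III and IV treat repulsive and attractive couplings. Section V covers half filling, imbalance and additional colors, and Sec. VI concludes. The comparison theorems are proved in the Appendices.

## II. Bose-Fermi-Hubbard model

Let $\Lambda$ be a finite graph with at most $z$ neighbors per site. The state of a site is $a=(b,f_1,\dots,f_N)$, with $b\in\{0,1,2,\dots\}$ bosons, $f_\sigma\in\{0,1\}$ fermions of color $\sigma$, and $f=\sum_\sigma f_\sigma$. The Hamiltonian is $\hat H=\hat T+\sum_xu_x(\hat a_x)$, where

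$$\hat T=-\sum_{\langle x,y\rangle}\Big(t_B\hat b_x^\dagger\hat b_y+t_F\sum_\sigma\hat f_{x\sigma}^\dagger\hat f_{y\sigma}+\text{h.c.}\Big),$$

$$u_x(a)=\frac U2b(b-1)+U_{BF}\,bf+\frac{U_{FF}}2f(f-1)+\epsilon_x\cdot a .$$

We take $U\equiv U_{BB}>0$, while $U_{BF}$ and $U_{FF}$ may have either sign. The vectors $\epsilon_x$ describe an arbitrary trap or disorder, shifted so that $\epsilon_{x,B}\ge0$. We write $g=U_{BF}/U$, $t=\max(|t_B|,|t_F|)$ and $X_+=\max(X,0)$.

Let $\hat{\mathbf N}=\sum_x\hat a_x$ and

$$P_t(\boldsymbol\mu)=-\min\operatorname{spec}(\hat H-\boldsymbol\mu\cdot\hat{\mathbf N}).$$

This function is convex. Its subdifferential $\partial P_t(\boldsymbol\mu)$ is the convex hull of the particle numbers of the ground states. The subscript $0$ denotes the atomic limit $t=0$.

Fix an integer $M\ge1$, which sets the range of fillings considered and is not a cutoff. We assume throughout that

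$$\delta\equiv54\,z\,[(N+1)!]^2M^4\,t<U. \tag{2}$$

**Theorem 1.** *Let $\mu_B\le(M-1)U-N(-U_{BF})_+$. Every $\mathbf N\in\partial P_t(\boldsymbol\mu)$ belongs to $\partial P_0(\boldsymbol\mu')$ for some $\boldsymbol\mu'$ with $\|\boldsymbol\mu'-\boldsymbol\mu\|_\infty\le\delta$.*

This is a many-body analog of Weyl's inequality for one-particle levels.

Now take boxes in $\mathbb Z^d$, with $z=2d$ and $\epsilon_x=0$. Product trial states show that $P_t$ is superadditive, so $p_t=\lim P_t/|\Lambda|$ exists. Its Legendre transform

$$e_t(\boldsymbol\rho)=\sup_{\boldsymbol\mu}\,[\boldsymbol\mu\cdot\boldsymbol\rho-p_t(\boldsymbol\mu)]$$

is the ground-state energy per site at densities $\boldsymbol\rho=(\rho_B,\rho_1,\dots,\rho_N)$. We set $\rho_F=\sum_\sigma\rho_\sigma$.

**Theorem 2.** *For $\boldsymbol\rho$ and $\boldsymbol\rho'$ in the region*

$$0<\rho_B<M-2-N|g|,\qquad0<\rho_\sigma<1, \tag{3}$$

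*one has*

$$\big|(e_t-e_0)(\boldsymbol\rho)-(e_t-e_0)(\boldsymbol\rho')\big|\le\delta\,\|\boldsymbol\rho-\boldsymbol\rho'\|_1 .$$

Any bounded range of $\rho_B$ is covered by choosing $M$ and then taking $t$ small. All densities below are understood to lie in region (3). If the bosons are truncated at $n_{\max}$, both theorems hold with $M=n_{\max}$ and without the upper bounds on $t$, $\mu_B$ and $\rho_B$.

The linear dependence on $t$ is optimal. At $U_{BF}=0$, a coherent trial state shows that the bosonic energy lies between $-z|t_B|\rho_B$ and $-z|t_B|\rho_B+U\rho_B^2/2$. Its atomic value vanishes for $\rho_B<1$.

We define gaps thermodynamically. The plateau edges $\mu_B^\pm$ are the one-sided derivatives of $e_t$ in $\rho_B$, and the plateau width is $\Delta^B=\mu_B^+-\mu_B^-$. For two equally populated colors, the spin gap $\Delta_S$ is the right derivative along $(0,1,-1)$. Theorem 2 gives

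$$|\mu_B^\pm-\mu_{B,0}^\pm|\le\delta,\qquad|\Delta^B-\Delta_0^B|\le2\delta,\qquad|\Delta_S-\Delta_{S,0}|\le2\delta. \tag{4}$$

It remains to find the atomic values. Take $N=2$ and write $\mu=\mu_B$. A site with $f$ fermions holds $b_f=\lceil\mu/U-gf\rceil_+$ bosons and has grand-canonical energy

$$\varepsilon_f=\frac{U_{FF}}2f(f-1)-\sum_{k\ge0}(\mu-fU_{BF}-kU)_+ .$$

The fermions therefore feel the interaction $U_{\rm eff}=\varepsilon_0-2\varepsilon_1+\varepsilon_2$, which equals

$$U_{\rm eff}(\mu)=U_{FF}-\sum_{k\ge0}\big(|U_{BF}|-|\mu-U_{BF}-kU|\big)_+ . \tag{5}$$

Let $D$ be the fraction of sites with two fermions. Since $e_0$ is the convex envelope of the on-site energy,

$$\Omega(\mu)\equiv\min_{\rho_B}(e_0-\mu\rho_B)=(1-\rho_F)\varepsilon_0+\rho_F\varepsilon_1+\min_D\,DU_{\rm eff}.$$

The minimizer is $D=(\rho_F-1)_+$ if $U_{\rm eff}>0$, and $D=\min(\rho_\uparrow,\rho_\downarrow)$ if $U_{\rm eff}<0$. Differentiating in $\mu$ gives the atomic staircase

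$$\rho_B=b_0-(b_0-b_1)\rho_F+(b_0-2b_1+b_2)D. \tag{6}$$

A polarization $\rho_{\uparrow,\downarrow}=\rho_F/2\pm m$ raises $\Omega$ by $|m|(-U_{\rm eff})_+$. Because $e_0=\max_\mu(\mu\rho_B+\Omega)$, it follows that

$$\Delta_{S,0}=\max_{\mu_{B,0}^-\le\mu\le\mu_{B,0}^+}\big(-U_{\rm eff}(\mu)\big)_+ . \tag{7}$$

Equations (4)–(7) determine the two-color plateaus at every filling and imbalance.

## III. Repulsive boson-fermion interaction ($U_{BF}>0$)

The staircase has a closed form, which we state for either sign of $g$. Define

$$j=\lfloor g\rfloor,\qquad\theta=g-j,\qquad\bar\theta=\min(\theta,1-\theta),$$

$$\Gamma=g^2+\theta(1-\theta)-U_{FF}/U,\qquad\lambda=\min(\Gamma_+,\bar\theta).$$

**Theorem 3.** *Let $\rho_\uparrow=\rho_\downarrow$ and $0<\rho_F<1$, and let $n>\max(0,2g)$ be an integer. The gaps take the following values, each with error at most $2\delta$.*

| Density | $\Delta^B$ | $\Delta_S$ |
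|---|---|---|
| $\rho_B+(j+1)\rho_F=n$ | $(\theta-\lambda)U$ | $(\Gamma-\bar\theta)_+U$ |
| $\rho_B+(j+\frac12)\rho_F=n$ | $2\lambda U$ | $\Gamma_+U$ |
| $\rho_B+j\rho_F=n$ | $(1-\theta-\lambda)U$ | $(\Gamma-\bar\theta)_+U$ |

*At every other density with $n<\rho_B+(j+1)\rho_F<n+1$, one has $\Delta^B\le2\delta$.*

*Proof.* Write $\mu=(n-1+\eta)U$ with $0<\eta<1$. The positive part in $b_f$ is inactive on this interval and slightly below it. Thus $b_0=n$, while $b_1=n-j-1$ for $\eta<\theta$ and $b_1=n-j$ for $\eta>\theta$. For $|\eta-\theta|<\bar\theta$ we have $b_2=n-2j-1$. For $|\eta-\theta|>\bar\theta$ we have $b_0+b_2=2b_1$.

At $\eta=\theta$, the sum in Eq. (5) equals

$$U\sum_{k\in\mathbb Z}(|g|-|k|)_+=U[g^2+\theta(1-\theta)].$$

Integrating $dU_{\rm eff}/d\mu=-(b_0-2b_1+b_2)$ from that point gives

$$U_{\rm eff}/U=-\Gamma+\min(|\eta-\theta|,\bar\theta).$$

Equation (6) now yields the three listed densities on the $\eta$ intervals $(0,\theta-\lambda)$, $(\theta-\lambda,\theta+\lambda)$ and $(\theta+\lambda,1)$. Steps with different $n$ do not merge, because $\rho_F<1$. Equation (7) gives the last column, and Eq. (4) gives the errors. ∎

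For $0<g<1$ the rows are the mixed Mott, noncommensurate and integer insulators of Ref. [11], and $\Gamma U=U_{BF}-U_{FF}$. The noncommensurate plateau keeps a positive width as $t\to0$ exactly when $U_{BF}>U_{FF}$. Its spin gap is then $U_{BF}-U_{FF}+O(t)$, the binding energy of a fermion pair that displaces one boson.

The lowest plateaus, with $n=1$, can be read from Eqs. (5) and (6) on $0<\mu<U$, where only the term $k=0$ contributes. For arbitrary positive couplings and $0<\rho_F<1$,

$$\begin{aligned}\rho_B+\rho_F=1:&\quad\Delta_0^B=\min(U,U_{BF},U_{FF}),\\ \rho_B+\tfrac12\rho_F=1:&\quad\Delta_0^B=\big[\min(U-U_{FF},\,2U_{BF}-2U_{FF})\big]_+ .\end{aligned}$$

Both widths saturate at large $U_{BF}$. In contrast, the atomic width at $\rho_B+\frac12\rho_F=2$ tends to zero as $g\uparrow1$. Reference [11] observed the same contrast.

For $g>1$, Eq. (1) no longer lists all the insulators. Take $U_{BF}=3U/2$ and $U_{FF}=7U/3$, so that $\lambda=1/6$. For every $n\ge4$ there are plateaus of width $U/3+O(t)$ at

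$$\rho_B+2\rho_F=n,\qquad\rho_B+\tfrac32\rho_F=n,\qquad\rho_B+\rho_F=n .$$

At $\rho_F=1/4$ this places three insulators between the integer densities $3$ and $4$, namely at $\rho_B=7/2$, $29/8$ and $15/4$. The first two satisfy none of the relations (1).

## IV. Attractive boson-fermion interaction ($U_{BF}<0$)

For $-1<g<0$ we have $j=-1$. The rows of Theorem 3 become $\rho_B=n$, $\rho_B-\frac12\rho_F=n$ and $\rho_B-\rho_F=n$, with atomic widths

$$(1-|g|-\lambda)U,\qquad2\lambda U,\qquad(|g|-\lambda)U .$$

These equal the corresponding repulsive widths at the same $|g|$. The computation also applies on $-U<\mu<0$. The last two expressions are therefore lower bounds for the atomic widths at $n=0$.

For either sign, with $|g|<1$ and $0<U_{FF}<U$, the integer plateaus in the table lose their atomic width at

$$|U_{BF}|=(U+U_{FF})/2 .$$

For $U=16$ and $U_{FF}=6$ this gives $11$. The four DMRG values in Ref. [11] have magnitudes between $11.3$ and $12.6$. The comparison is only indicative, since $t=1$ violates condition (2).

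Combining both signs, let $k$ be any integer, and choose $g=k/2$ and $U_{FF}\le g^2U$. Then either $\theta=0$, or $\theta=1/2$ and $\lambda\ge1/4$. For every $n>\max(0,k)$, Theorem 3 gives a plateau

$$\rho_B+\frac k2\rho_F=n,\qquad\Delta^B\ge\frac U2-2\delta .$$

Equation (1) consists of the members $k=\pm1,\pm2$ of this family.

## V. Half filling, imbalance and additional colors

At $\rho_F=1$, the third step for $n$ merges with the first step for $n+1$. Integer values of $\rho_B$ then have atomic width $(1-2\lambda)U$, and half-integer values have width $2\lambda U$. For $1<\rho_F<2$, the steps of Eq. (6) with $U_{\rm eff}>0$ lie at $\rho_B+(b_1-b_2)\rho_F=2b_1-b_2$.

Next let $\rho_\uparrow>\rho_\downarrow$ and $\rho_F<1$. On the middle step of Theorem 3 we now have $D=\rho_\downarrow$, so the step splits at $\eta=\theta$ into

$$\rho_B+(j+1)\rho_\uparrow+j\rho_\downarrow=n,\qquad\rho_B+j\rho_\uparrow+(j+1)\rho_\downarrow=n .$$

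Each part has width $\lambda U$, up to $2\delta$. For $j=0$ these are the spin-selective relations of Ref. [12]. The hard-core case is obtained by keeping only $k=0$ in Eq. (5) and capping $b_f$ at $1$.

Finally, consider $N$ equally populated colors. At fixed $\mu$, an optimal atomic mixture needs at most two fermion occupations $f<f'$. Every step therefore lies on a line $\rho_B+\frac kq\rho_F=\text{const}$ with $q=f'-f\le N$.

All these slopes occur. Let $g=k/q$ in lowest terms, with $q\le N$, and let $U_{FF}=g^2U$. Up to terms linear in $a$, the on-site energy is $U(qb+kf)^2/2q^2$. Up to the same terms,

$$e_0\ge\frac U{2q^2}\,\chi(q\rho_B+k\rho_F),$$

where $\chi$ interpolates the squares of the integers linearly.

Choose integers $0\le f_0\le N-q$ and $n>\max(0,kN)$ with $n\equiv kf_0\pmod q$. On the segment

$$q\rho_B+k\rho_F=n,\qquad f_0<\rho_F<f_0+q,$$

the lower bound is attained by mixing sites with $f_0$ and $f_0+q$ fermions. The slope of $\chi$ jumps by $2$ at each integer, so $\Delta^B\ge U/q-2\delta$ on this segment.

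## VI. Conclusions

Hopping shifts the chemical potentials of the mixture by at most $\delta=O(t)$, however degenerate the atomic limit is. This fixes all plateaus wider than $2\delta$. The relations (1) are those selected by $|U_{BF}|<U_{BB}$. In the range of Theorem 3, the general slopes are the two integers adjacent to $U_{BF}/U_{BB}$ and their mean.

The result has three limits. The constant in Eq. (2) is very large, so the theorems do not reach the intermediate couplings simulated in Ref. [11]. Plateaus narrower than $2\delta$ are neither established nor excluded, including the noncommensurate ones reported there for $|U_{BF}|<U_{FF}$. We also do not decide whether the state on a plateau is uniform or separates into insulating domains.

## Appendix A: A one-sided bound on a conserved charge

Put $R=(N+1)!\,M$ and $h=18zRM^2t$, so that $\delta=3Rh<U$. Assume $t>0$ and fix $\boldsymbol\mu$ as in Theorem 1. Let $v_x(a)$ be $u_x(a)-\boldsymbol\mu\cdot a$, shifted to have minimum zero. The condition on $\mu_B$ gives

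$$v_x(b,f_1,\dots,f_N)-v_x(b-1,f_1,\dots,f_N)\ge U(b-M),\qquad b\ge1. \tag{A1}$$

Let $K=\hat T+\sum_xv_x$, and let $E$ be its lowest eigenvalue on Fock space. Ground states with definite particle numbers exist because $v_x$ grows quadratically in $b$. Write $\hat n_x=\hat b_x^\dagger\hat b_x$, and let $K_X$ be the operator $K$ on the subgraph $X\subset\Lambda$.

**Lemma 1.** *If $0\le w_y\le U$, then*

$$K_X-\sum_{y\in X}w_y\hat n_y\ge E-(M+2)\sum_{y\in X}w_y .$$

*Proof.* Call the left side $K'$, and take a ground state of $K'$. Let $y$ maximize $\langle\hat n_y\rangle$, with maximum $\bar n$. By Eq. (A1) and the Cauchy-Schwarz inequality,

$$0\le\langle\hat b_y^\dagger[K',\hat b_y]\rangle\le-U\bar n^2+(UM+w_y+zt)\,\bar n .$$

Hence $\bar n\le M+2$.

It remains to show that $K_X\ge E$. Extend a ground state of $K_X$ by a minimizer of $v_x$ at each remaining site. The added on-site and hopping terms have zero expectation, which proves the claim. ∎

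**Lemma 2.** *Let $\ell\in\mathbb Z^{N+1}$ with $\|\ell\|_1\le R$. Suppose that integers $m_x$ satisfy*

$$v_x(a)\ge3h\,(\ell\cdot a-m_x)\quad\text{whenever }b\le M. \tag{A2}$$

*Then $\ell\cdot\mathbf N\le\sum_xm_x$ for every $\mathbf N\in\partial P_t(\boldsymbol\mu)$.*

*Proof.* Suppose that a ground state with definite particle numbers has $Q=\ell\cdot\mathbf N-\sum_xm_x\ge1$. Choose an occupation basis state $\omega$ that overlaps it. Then

$$Z(\beta)=\langle\omega|e^{-\beta(K-E)}|\omega\rangle$$

is bounded below by a positive constant. We will show that $Z(\beta)\to0$ as $\beta\to\infty$.

**Step 1: histories as flows.** Expand $Z$ in powers of $\hat T$. This gives a sum over histories, which are finite sets of hops at distinct times in $(0,\beta)$ that lead from $\omega$ to $\omega$. The amplitudes carry fermionic signs. The sum converges absolutely because the particle-number sector is finite-dimensional.

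Draw time upward. Let $\bar a_x$ be $a_x$ with $b_x$ replaced by $\min(b_x,M)$, and let $o_x=(b_x-M)_+$. Give each site two vertical lanes:

- The *core lane* carries the upward flow $J_x=\ell\cdot\bar a_x-m_x$.
- The *overflow lane* carries the upward flow $\ell_Bo_x$.

A negative value means downward flow.

A hop of species $\alpha$ changes one lane at each of its two sites. It carries $|\ell_\alpha|$ units from one of these lanes, its *tail*, to the other, its *head*. Hops with $\ell_\alpha=0$ are left out of the network. The remaining hops meet the lanes at junctions, and the flow is conserved at each junction. The net flow out of time $0$ is $Q$.

**Step 2: one route for each history.** A walker starts at time $0$, follows the flow, and uses up one unit of every piece that it crosses. It stops on reaching time $\beta$. It obeys three rules.

(a) At time $0$, initially and on every return, it enters the first lane in a fixed order that has an unused upward unit.

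(b) At a junction of a core lane, it leaves upward if it can. Otherwise it leaves downward if it can. Otherwise it takes the hop.

(c) In overflow lanes it moves along paths called *cables*, each of which reserves $|\ell_B|$ units.

- If it enters through a hop used before, it retraces the cable that starts there.
- If it enters from time $0$, it retraces a cable starting there that has been traversed fewer than $|\ell_B|$ times, if there is one.
- Otherwise it lays a new cable. Let $c$ be the number of vertical cable stretches already laid at its position. It follows the lane while $o_x>c$, and takes the hop at which this inequality would fail. Laying continues until it lands in a core lane or reaches time $0$ or $\beta$.

These rules can always be followed. In the direction of flow, $o_x-c$ is unchanged across a used hop. It rises by one at the head of an unused hop, and drops by one at the tail of an unused hop. Laying can therefore always begin, and it preserves $o_x\ge c$. It leaves a lane only through an unused hop, at a point where

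$$b_x=M+c+1. \tag{A3}$$

Each cable is traversed at most $|\ell_B|$ times, so no piece is overused. Conservation then provides an exit in (b), and $Q\ge1$ provides one in (a). There are finitely many units, so the walker reaches time $\beta$.

Call its route $\gamma$, and call the hops that it uses *marked*.

**Step 3: coordinates for routes.** Let $s\in[0,L]$ be the total vertical distance walked. Let $s_1<\dots<s_k$ be the values at which marked hops are used for the first time. Label each such hop by

- the neighboring site and the species;
- the type of lane at its head;
- for a core head, the number of crossings after which the walker goes up.

The number of possible labels is at most $z\sum_{\ell_\alpha\ne0}(|\ell_\alpha|+2)\le3zR$.

These data determine $\gamma$. In a core lane, the walker must take a used hop whose tail it meets, because both vertical exits were exhausted at the first use. It passes straight by the head of a used hop. After crossing a hop into a core lane, all upward departures precede all downward ones, so the label fixes the direction. Rule (a) and the retracing of cables depend only on $\omega$ and the past. A cable being laid never takes a used hop.

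For each combinatorial type of route, $s_i$ is plus or minus the time of the $i$th marked hop, plus an affine function of the times of the earlier ones. The change of variables from marked times to the $s_i$ therefore has unit Jacobian.

**Step 4: summing histories with a given route.** At a given time, let $r_x$ and $r_x'$ count the upward and downward passages of $\gamma$ in the core lane of $x$. Let $c_x$ count the cable stretches at $x$.

A history has route $\gamma$ exactly when three conditions hold:

1. It contains the marked hops.
2. Its occupations immediately before and after those hops give the lanes and choices recorded in $\gamma$.
3. At all times,

$$J_x\ge r_x\ \text{ if }r_x>0,\qquad J_x\le-r_x'\ \text{ if }r_x'>0,\qquad o_x\ge c_x. \tag{A4}$$

Necessity is clear. For sufficiency, Eq. (A4) makes the walker continue vertically at every unmarked hop, so induction along the route reproduces $\gamma$.

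Conditions 2 and 3 are diagonal projections, and the projection $\Pi$ defined by Eq. (A4) is constant between consecutive marked times. We can thus sum all unmarked hops, with their signs. The total amplitude $W(\gamma)$ is a matrix element of a product of projected marked hops and propagators $\Pi e^{-\tau\Pi(K-E)\Pi}$.

**Step 5: the Bose factors.** Consider a cable stretch with boson numbers $b_{\rm in}$ and $b_{\rm out}$ just inside its two ends. The hops at those ends contribute

$$\sqrt{b_{\rm in}b_{\rm out}}=b_{\rm out}\sqrt{b_{\rm in}/b_{\rm out}} .$$

In each history, assign $b_{\rm out}$ to the exit hop, where Eq. (A3) fixes its value. Write the remaining square root as a telescoping product over the hops that change $b_x$ inside the stretch, and assign each factor to its hop.

A hop that changes $b_x$ between $n-1$ and $n$ lies inside at most $n-1$ stretches at $x$. Each gives a factor $[n/(n-1)]^{\pm1/2}$. Counting both of its sites, the hop is multiplied by a positive number below $3$.

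This redistribution is exact. For stretches that touch time $0$ or $\beta$, the boundary occupations are fixed by $\omega$. There are at most $2N_B$ such stretches, where $N_B$ is the total boson number. Their leftover factors are therefore bounded by a constant $C_\omega$ independent of $\beta$ and $\gamma$.

Let $c(s)$ be the number $c$ of rule (c) while a cable is being laid, and $0$ otherwise. A hop end in a core lane contributes at most $\sqrt M$. After the redistribution, the $i$th marked hop has norm at most

$$3t\sqrt M\,[M+c(s_i)+1]\le\frac{h\,[c(s_i)+1]}{3zR}. \tag{A5}$$

Between marked times, $K$ is replaced by a matrix $\tilde K$. It differs from $K$ only in the boson hops that touch sites with $c_x>0$, which are multiplied by numbers in $(0,3)$.

**Step 6: decay between marked times.** Let $S$ be the set of sites with $r_x>0$ or $c_x>0$. On a bond $xy$ touching $S$, the Hermitian part of the hopping in $\tilde K$ is at least $-Nt-3t(\hat n_x+\hat n_y)$.

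Apply Lemma 1 to $X=\Lambda\setminus S$, with $w_y$ equal to $3t$ times the number of neighbors of $y$ in $S$. Using $\hat n_x\le M+o_x$ on $S$, we obtain

$$\operatorname{Re}\tilde K-E\ge\sum_{x\in S}(v_x-3zt\,o_x-\kappa),\qquad\kappa=zt(N+6M+6).$$

On the range of $\Pi$, Eqs. (A1), (A2) and (A4) give $v_x\ge3hr_x+U\sum_{i=1}^{o_x}i$. Also $\kappa+3zt\le h$ and $U-h\ge2Rh$. On that range, therefore,

$$\operatorname{Re}\tilde K-E\ge\sum_x\Big(2hr_x+2Rh\sum_{i=1}^{c_x}i\Big).$$

Let $L_+$ and $L_-$ be the upward and downward distances walked in core lanes. Let $I$ be the integral of $c(s)+1$ over the parts of the route where cables are laid. Since $\|e^{-\tau A}\|\le e^{-\tau\min\operatorname{spec}\operatorname{Re}A}$, the norms of the propagators have product at most

$$e^{-2hL_+-2RhI}. \tag{A6}$$

**Step 7: summing over routes.** Let $L_1\le I$ be the length of cable laid. Let $L_c\le RL_1$ be the total distance walked on cables, including retracing. The net rise of the route is $\beta$, so $L_-\le L_++L_c-\beta$. Hence

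$$\int_0^L[c(s)+1]\,ds=L_++L_-+(L_c-L_1)+I\le2L_++2RI-\beta .$$

This is why downward core passages need no energy cost. With Eqs. (A5) and (A6),

$$|W(\gamma)|\le C_\omega e^{-h\beta}\left\{\prod_{i=1}^k\frac{h[c(s_i)+1]}{3zR}\;\exp\Big(-h\int_0^L[c(s)+1]\,ds\Big)\right\}.$$

The expression in braces is a probability density. To see this, let a random walker follow the deterministic continuation of Step 3, while each of $3zR$ labels occurs at rate $h[c(s)+1]/(3zR)$. The rate depends only on the walker's past. Stop the walker at time $\beta$, or when it draws an inadmissible label. The braces give the density of the outcome $\gamma$, and different routes are different outcomes.

The braces thus sum and integrate to at most $1$. It follows that $Z(\beta)\le C_\omega e^{-h\beta}$, a contradiction. ∎

## Appendix B: Proof of the comparison theorems

*Proof of Theorem 1.* We use a sign-compatible decomposition of the kind familiar from sensitivity bounds in integer programming [15]. Cut $\mathbb R^{N+1}$ by the hyperplanes orthogonal to the nonzero vectors of

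$$\mathcal D=\{-M,\dots,M\}\times\{-1,0,1\}^N .$$

The coordinate hyperplanes are among them, so the closed chambers are pointed cones. By Cramer's rule, each extreme ray is spanned by an integer vector whose entries have modulus at most $N!\,M$. By Carathéodory's theorem, every vector $\nu$ can be written as

$$\nu=\sum_{i=1}^{N+1}\xi_i\ell_i,\qquad\xi_i\ge0,$$

where the $\ell_i$ are such vectors from a single chamber. For any $d\in\mathcal D$, no two of the numbers $\ell_i\cdot d$ have opposite signs.

Fix $\mathbf N\in\partial P_t(\boldsymbol\mu)$, and define the convex function

$$G(\nu)=P_0(\boldsymbol\mu+\nu)-\nu\cdot\mathbf N .$$

Suppose that $|\nu_B|<U$ and $\xi_i\ge3h$. Let $a_x^*$ minimize $v_x(a)-\nu\cdot a$. By Eq. (A1), $b_x^*\le M$. If $b\le M$ and $\ell_i\cdot(a-a_x^*)>0$, then $a-a_x^*\in\mathcal D$ and

$$v_x(a)\ge\nu\cdot(a-a_x^*)\ge3h\,\ell_i\cdot(a-a_x^*).$$

If $\ell_i\cdot(a-a_x^*)\le0$, the outer inequality follows from $v_x\ge0$. Lemma 2 therefore applies with $m_x=\ell_i\cdot a_x^*$, and gives

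$$\ell_i\cdot\Big(\sum_xa_x^*-\mathbf N\Big)\ge0 .$$

The vector in parentheses is a subgradient of $G$ at $\nu$. Hence $G(\nu+\xi\ell_i)\ge G(\nu)$ for all $\xi\ge0$.

Now start from any $\nu$ with $|\nu_B|<U$. One at a time, lower each coefficient that exceeds $3h$ to $3h$. This increases neither $|\nu_B|$ nor $G$. It ends in the cube $\|\nu\|_\infty\le3Rh=\delta$.

A minimizer of $G$ on this cube thus minimizes $G$ on the open slab $|\nu_B|<U$, which contains the cube. By convexity it is a global minimizer. This says that $\mathbf N\in\partial P_0(\boldsymbol\mu+\nu)$. ∎

*Proof of Theorem 2.* Let $\boldsymbol\rho$ lie in region (3), and let $\boldsymbol\mu\in\partial e_t(\boldsymbol\rho)$. We first check the condition on $\mu_B$.

The one-particle hopping has norm at most $zt$, so $|e_t-e_0|\le zt(\rho_B+N)$. Adding one boson to every site raises $e_0$ by at most $U\rho_B+N(U_{BF})_+$. Convexity and Eqs. (2) and (3) then give

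$$\mu_B\le U\rho_B+N(U_{BF})_++zt(2\rho_B+2N+1)<(M-1)U-N(-U_{BF})_+ .$$

In a box $\Lambda$, let $\boldsymbol\mu_\Lambda$ be the minimizer over $\boldsymbol\zeta$ of

$$P_t(\boldsymbol\zeta)/|\Lambda|-\boldsymbol\rho\cdot\boldsymbol\zeta+\tfrac12\|\boldsymbol\zeta-\boldsymbol\mu\|_2^2 .$$

Pointwise convergence of convex functions is locally uniform, so $\boldsymbol\mu_\Lambda\to\boldsymbol\mu$. Moreover,

$$|\Lambda|(\boldsymbol\rho+\boldsymbol\mu-\boldsymbol\mu_\Lambda)\in\partial P_t(\boldsymbol\mu_\Lambda).$$

Apply Theorem 1 and pass to a convergent subsequence. Since $P_0=|\Lambda|p_0$ and subdifferentials have closed graphs, we find $\boldsymbol\mu'\in\partial e_0(\boldsymbol\rho)$ with $\|\boldsymbol\mu'-\boldsymbol\mu\|_\infty\le\delta$.

Both energies are convex, hence locally Lipschitz and differentiable almost everywhere. We have shown that $\|\nabla(e_t-e_0)\|_\infty\le\delta$ almost everywhere in the convex region (3), which proves the theorem. ∎

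For bosons truncated at $n_{\max}=M$, the overflow lanes are empty, and the bounds $\bar n\le M+2$ and $b_x^*\le M$ are automatic. Neither Eq. (A1) nor the slab is needed. This gives the version for truncated bosons stated in Sec. II.
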